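# Sharp global mixing rates for steady planar flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the $H^1\to H^{-1}$ mixing rate of a planar autonomous Hamiltonian flow whose critical points have homogeneous leading terms and whose period function has finite type. The data may be supported anywhere, including at equilibria, on separatrices, and on orbits where the period is stationary. The rate is an explicit power of $t$, with a logarithmic factor for certain cycles of degenerate saddles. For the cellular flow it is exactly $t^{-1}$; the best previous global bound was $t^{-1/3+\varepsilon}$. Whenever the rate is $t^{-1}$, we also compute the limit of $t$ times the mix-norm for every $H^1$ datum.

## 1. Introduction

Let $\Omega$ be the torus $\mathbb T^2$ or a bounded Lipschitz domain in $\mathbb R^2$. Let $H$ be $C^2$ near $\overline\Omega$ and locally constant on $\partial\Omega$, with finitely many critical points. Let $\Phi_t$ be the flow of $V=(\partial_2H,-\partial_1H)$, so that $U_tf=f\circ\Phi_{-t}$ solves the transport equation with datum $f$.

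Almost every orbit is periodic. We write $T$ for the period, $\omega=1/T$ for the frequency, $\bar f$ for the time average of $f$ along orbits, and $\tilde f=f-\bar f$. Fix a test space $\mathcal G\in\{H^1_0(\Omega),H^1(\Omega)\}$ and set
$$
\Gamma(t)=\sup\Big\{\Big|\int_\Omega (U_t\tilde f)\,g\,dx\Big| : f\in H^1(\Omega),\ g\in\mathcal G,\ \|f\|_{H^1}=\|g\|_{H^1}=1\Big\}.
$$
For $\mathcal G=H_0^1$, this is the best constant in $\|U_tf-\bar f\|_{H^{-1}}\le\Gamma(t)\|f\|_{H^1}$. Allowing complex $f,g$ does not change $\Gamma$.

### 1.1. Previous results

* Hu, Li and Zhang [HLZ, Theorem 1.2] prove sharp $t^{-1}$ decay for $H^1$ data supported away from equilibria, separatrices and zeros of $\nabla T$. Their Examples 8.1 and 8.2 show slower decay at a critical point of $T$ and at a degenerate centre. They pose the extension to equilibria and separatrices as open problems [HLZ, §11.2(i)–(ii)].
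* Bruè, Coti Zelati and Marconi [BCM, Theorem 3] prove $t^{-1}\lesssim\Gamma(t)\lesssim_\varepsilon t^{-1/3+\varepsilon}$ for the cellular flow $H=\sin x_1\sin x_2$. Near its centres they obtain $t^{-1+\varepsilon}$. Their Theorem 2 gives the lower bound at nondegenerate centres that appears in Theorem A below.
* Lower bounds of order $t^{-1}$ hold for much rougher fields [BM]. For shear and radial flows, see [BC] and [CLS].
* For more regular data and observables, decay of correlations is known for the pendulum [FHR] and near elliptic points [HRSS]. These results do not bound $\Gamma$ sharply.

### 1.2. Hypotheses

**(H1)** $H$ is $C^3$ away from its critical points. There is $\sigma\in(0,1]$ such that, near each critical point $p$,
$$
H(p+y)=H(p)+P_p(y)+R_p(y),\qquad |\nabla^kR_p(y)|\lesssim|y|^{m_p+1+\sigma-k}\quad(0\le k\le3).
$$
Here $P_p\in C^3(\mathbb R^2\setminus\{0\})$ is positively homogeneous of degree $m_p+1\ge2$, and $\nabla P_p\ne0$ off the origin.

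We call the real number $m_p$ the *order* of $p$. Local extrema are *centres*, and the other critical points are *saddles*.

This is the local model of [HLZ] with two changes. The leading term need not have the form $|y|^{m-1}y^\top Sy$, so monkey saddles, for example, are allowed. The remainder is controlled through three derivatives, with a power gain. This stronger control is automatic at nondegenerate critical points of a $C^3$ Hamiltonian, and for every smooth Hamiltonian in the class of [HLZ].

On an annulus of periodic orbits, $\omega$ is a $C^2$ function of the value of $H$.

**(H2)** Let $e$ be a periodic orbit in $\overline\Omega$ or a centre of order 1, and let $h=H-H(e)$. There are an integer $n\ge1$ and $c\ne0$ such that
$$
\omega'(h)=(c+o(1))h^{n-1},\qquad \omega''(h)=O(|h|^{n-2})\qquad(h\to0).
$$

We call $n$ the *type* of $e$. A periodic orbit with $\omega'\ne0$ has type 1. To a centre of order $m>1$ we assign the type $n=(m-1)/2$. Nothing is assumed about $\omega$ at such centres or near separatrices.

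If $H$ is real-analytic, then $\omega$ is analytic in $h$ at periodic orbits and, by the analytic Morse lemma, at nondegenerate centres. In that case (H2) holds unless $\omega$ is constant on an annulus, and then the flow does not mix.

Remove from $\overline\Omega$ the boundary, the components of level sets that contain a critical point, and the periodic orbits with $\omega'=0$. There are finitely many such orbits, by (H2) and Lemma 1 below. What remains is a finite union of open annuli of periodic orbits, each parametrised by $H$. We call them *bands*.

At each of the two *ends* of a band, the orbits converge to a periodic orbit, a centre, or a polycycle (a finite union of saddles and separatrices). For a polycycle end, let $m$ be the largest order of its saddles, and let $S$ be the set of its saddles of order $m$. An end is *pinned* if $\mathcal G=H^1_0$ and either it is a periodic orbit in $\partial\Omega$, or it is a polycycle with $S\subset\partial\Omega$.

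### 1.3. Results

Assign a rate $\rho_e(t)$ to each end $e$ as follows.

| End $e$ | $\rho_e(t)$ | $\rho_e(t)$ if pinned |
|---|---|---|
| periodic orbit of type $n$ | $t^{-1/n}$ | $t^{-\min(1,\,3/(2n))}$ |
| centre of type $n$ | $t^{-\min(1,\,1/n)}$ | does not occur |
| polycycle, $m<3$ | $t^{-1}$ | same |
| polycycle, $m\ge3$, $\#S=1$ | $t^{-2/(m-1)}$ | same |
| polycycle, $m=3$, $\#S\ge2$ | $t^{-1}\log t$ | same |
| polycycle, $m>3$, $\#S\ge2$ | $t^{-2/(m-1)}\log t$ | $t^{-2/(m-1)}(\log t)^{1/2}$ |

**Theorem A.** *Under (H1) and (H2),*
$$
\Gamma(t)\asymp\max_e\rho_e(t)\qquad\text{for all }t\ge2 .
$$

In particular, nondegenerate saddles never slow the mixing. A real-analytic Morse Hamiltonian on $\mathbb T^2$ either has an isochronous annulus or has $\Gamma(t)\asymp t^{-1/n}$, where $n$ is the largest type.

**Theorem B.** *Assume (H1) and (H2), let $\mathcal G=H^1_0$, and suppose $\rho_e(t)=t^{-1}$ for every end. For $f\in H^1(\Omega)$, let $F$ solve $T\,V\cdot\nabla F=\tilde f$ with $\bar F=0$. Then*
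$$
\lim_{t\to\infty}t^2\,\|U_tf-\bar f\|_{H^{-1}}^2=\int_\Omega\frac{\overline{F^2}}{|\nabla\omega|^2}\,dx .
$$
*The integral is finite, and it is positive unless $f=\bar f$.*

The next corollary treats the family in [HLZ, Example 8.3]. The case $m=1$ is the cellular flow.

**Corollary C.** *Let $H=(\sin^2x_1+\sin^2x_2)^{(m-1)/2}\sin x_1\sin x_2$ with $m\ge1$, and let $\mathcal G=H^1_0$. On $\mathbb T^2$ or on $(0,\pi)^2$,*
$$
\Gamma(t)\asymp\begin{cases}t^{-1},&1\le m<3,\\ t^{-1}\log t,&m=3,\\ t^{-2/(m-1)}\log t,&m>3,\ \Omega=\mathbb T^2,\\ t^{-2/(m-1)}(\log t)^{1/2},&m>3,\ \Omega=(0,\pi)^2.\end{cases}
$$

Thus Theorem A removes all three support restrictions from the upper bound of [HLZ, Theorem 1.2] and identifies the resulting sharp rate. Theorem B replaces two-sided bounds by an exact asymptotic. Corollary C closes the gap in the mixing estimate of [BCM, Theorem 3]. Anisotropic critical points, such as $x_1^3+x_2^2$, are not covered.

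As in [BCM] and [HLZ], we integrate by parts in action-angle variables. That the blow-up of $\omega'$ helps near a separatrix was observed for the pendulum in [FHR]. Our main tool is an estimate on dyadic energy layers that involves only Euclidean gradients of the data. It therefore loses nothing to the distortion of the coordinates.

The logarithms have a simple origin. An $H^1$ function can have size $\sqrt{\log(1/r)}$ within distance $r$ of a saddle. Subtracting the orbit average removes this large value when one saddle dominates the period, but not when two do.

Implicit constants depend only on $\Omega$ and $H$.

## 2. Orbits near an end

Fix an end $e$. Put $h=\pm(H-H(e))$, with the sign chosen so that $h>0$ in the band. Let $\gamma_h$ be the orbit of the band at level $h$, and let $\oint\cdot\,d\tau$ denote the time integral over $\gamma_h$.

For a periodic orbit put $m=0$. For a centre $p$ put $m=m_p$ and $S=\{p\}$. Define
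$$
X=\frac{\nabla h}{|\nabla h|^2},\qquad r=h^{1/(m+1)},\qquad w=h\,|\omega'(h)| .
$$
Throughout, $h$ is small, and vector fields act on functions as derivations.

Near a critical point $p$ of $e$, with $y=x-p$, (H1) gives
$$
|h|\lesssim|y|^{m_p+1},\qquad |V|\asymp|y|^{m_p},\qquad |\nabla^kX|\lesssim|y|^{-m_p-k}\quad(k\le2).\tag{2.1}
$$
So $\gamma_h$ stays at distance $\gtrsim h^{1/(m_p+1)}$ from $p$. Hence, for every kind of end,
$$
|X|\lesssim r/h,\qquad|\operatorname{div}X|\lesssim1/h\qquad\text{on }\gamma_h.\tag{2.2}
$$
We need two more geometric facts.

**(G1)** *In the annulus $\lambda\le|y|\le2\lambda$, the orbit $\gamma_h$ has length $O(\lambda)$ and spends time $O(\lambda^{1-m_p})$.*

Indeed, as $\lambda\to0$, the functions $\lambda^{-m_p-1}h(p+\lambda\,\cdot)$ converge in $C^3$ on annuli to $\pm P_p$, which has no critical point there. Their level curves therefore have uniformly bounded length.

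**(G2)** *$\gamma_h$ contains a point at distance $\asymp h^{1/(m_p+1)}$ from $p$.*

This is clear at a centre. At a saddle, the zeros of $P_p$ on the unit circle are simple by Euler's identity. The critical level thus cuts a small disc into sectors bounded by arcs tangent to the zero rays. In a sector where $h>0$, each small level set is a single arc, because it has no closed component and has exactly two endpoints on the boundary circle. For at least one sector these arcs belong to the band. They cross the bisector of that sector, on which $h\asymp|y|^{m_p+1}$.

Let $d=\operatorname{dist}(\cdot,S)$. Summing over dyadic annuli gives the following.

* At a centre, or when $m>1$, we have $T\asymp r^{1-m}$. For each $p\in S$, a fixed positive fraction of the period is spent within $O(r)$ of $p$.
* At a polycycle with $m=1$, we have $T\asymp\log(1/h)$ and $\oint d^\sigma d\tau\lesssim1$.
* When $m>1$, there is $\nu>0$ such that
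$$
\oint d^\sigma\,d\tau\lesssim h^\nu T.\tag{2.3}
$$

In (2.3) we use that the time spent near a saddle of lower order is smaller than $T$ by a power of $h$.

**Lemma 1.** *Near every end, $|\omega''|\lesssim|\omega'|/h$ and*
$$
w\asymp\begin{cases}h^n&\text{at a periodic orbit},\\ r^{2n}&\text{at a centre},\\ r^{m-1}&\text{at a polycycle with }m>1,\\ (\log(1/h))^{-2}&\text{at a polycycle with }m=1.\end{cases}
$$
*Put $\beta=\frac{m-1}{m+1}$ and $D=h\frac d{dh}$. If $m>1$, there is $c>0$ such that*
$$
D^k(h^\beta T-c)=O(h^\nu),\qquad k=0,1,2.\tag{2.4}
$$

*Proof.* For periodic orbits and centres of order 1 this is (H2). In the other cases, define near each critical point $p$ of $e$
$$
E_p=\frac y{m_p+1}+\Big(h-\frac{y\cdot\nabla h}{m_p+1}\Big)X .
$$
Then $E_ph=h$. By Euler's identity the bracket involves only $R_p$. So the $k$-th derivatives of the second term are $O(|y|^{1+\sigma-k})$ for $k\le2$.

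Glue the fields $E_p$ to $hX$ with a partition of unity. This gives a bounded field $E$ with $Eh=h$, of class $C^2$ away from the critical points. The function $\kappa=\operatorname{div}E-\frac2{m+1}$ satisfies
$$
|\kappa|+|E\kappa|\lesssim d^\sigma.\tag{2.5}
$$

If $Yh=1$, the divergence theorem and the coarea formula give $\frac d{dh}\oint\varphi\,d\tau=\oint\operatorname{div}(\varphi Y)\,d\tau$. Applying this twice with $Y=E/h$ yields
$$
D(h^\beta T)=h^\beta\oint\kappa\,d\tau,\qquad D^2(h^\beta T)=h^\beta\oint(E\kappa+\kappa^2)\,d\tau .
$$
If $m>1$, both quantities are $O(h^\nu)$ by (2.3) and (2.5). Since $h^\beta T\asymp1$, (2.4) follows.

If $m=1$, then $\beta=0$ and both quantities are $O(1)$. The part of $\oint\kappa\,d\tau$ within distance $\delta$ of the saddles is $O(\delta^\sigma)$, uniformly in $h$. The remaining part converges as $h\to0$. So $DT$ has a limit, and the limit is negative because $T\asymp\log(1/h)$.

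The claims about $\omega=1/T$ follow by differentiation. ∎

## 3. The layer estimate

On an annulus of periodic orbits, let $Y$ be a $C^2$ field with $Yh=1$. Let $\theta\in\mathbb R/\mathbb Z$ be the time measured from an integral curve of $Y$, divided by $T$. Then $(h,\theta)$ are $C^2$ coordinates, and
$$
dx=T\,dh\,d\theta,\qquad\partial_\theta=T\,V\cdot\nabla,\qquad U_tf=f(h,\theta-t\omega(h)).
$$
We have $Y=\partial_h+q\,\partial_\theta$ with $q(h,0)=0$, and $\operatorname{div}Y=T'/T+\partial_\theta q$. Writing $\|\cdot\|_h$ for the $L^2(d\theta)$ norm on $\gamma_h$, we obtain
$$
T'/T=\overline{\operatorname{div}Y},\qquad\partial_\theta q=\operatorname{div}Y-\overline{\operatorname{div}Y},\qquad\sup_\theta|q|\le\|\partial_\theta q\|_h.\tag{3.1}
$$
Unless stated otherwise, we take $Y=X$.

For $f,g\in C^1$, with Fourier coefficients $f_k(h),g_k(h)$ in $\theta$, define
$$
K(h,u)=K[f,g](h,u)=\sum_{k\ne0}\frac{f_{-k}(h)\,g_k(h)}{2\pi ik}\,e^{2\pi iku}.
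$$
This function does not depend on the choice of the section $\theta=0$. We may therefore estimate it using any admissible $Y$.

By Cauchy–Schwarz, each of $K[f,g]$, $K[\partial_\theta f,g]$ and $K[f,\partial_\theta g]$ is bounded by $\|\tilde f\|_h\|\tilde g\|_h$. Insert the identity
$$
\partial_hf=Yf+(\partial_\theta q)\tilde f-\partial_\theta(q\tilde f),
$$
and the same identity for $g$, into $\partial_hK=K[\partial_hf,g]+K[f,\partial_hg]$. This gives
$$
|\partial_hK|\le\|Yf\|_h\|\tilde g\|_h+\|\tilde f\|_h\|Yg\|_h+4\|\partial_\theta q\|_h\|\tilde f\|_h\|\tilde g\|_h.\tag{3.2}
$$

For an interval $I$ of levels, let
$$
C_I(f,g)=\int_{\{h\in I\}}(U_t\tilde f)\,g\,dx=\int_IT(h)\,(\partial_uK)(h,t\omega(h))\,dh,
$$
where the first integral is taken inside the annulus. If $\omega'\neq0$ on $\bar I$, put $Q=T/\omega'$. Since $\frac d{dh}K(h,t\omega)=\partial_hK+t\omega'\partial_uK$, integration by parts gives
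$$
t\,C_I(f,g)=\big[Q\,K(h,t\omega)\big]_{\partial I}-\int_I\big(Q'K+Q\,\partial_hK\big)(h,t\omega)\,dh.\tag{3.3}
$$

Near an end, fix a large $j_0$. For $j\ge j_0$, put $s_j=2^{-j}$ and let $L_j$ be the layer $\{s_j/2<h\le s_j\}$ of the band. Let $r_j,w_j$ be the values of $r,w$ at $h=s_j$. Write $C_j=C_{[s_j/2,s_j]}$ and
$$
N_j(f)=\|\tilde f\|_{L^2(L_j)}+r_j\|\nabla f\|_{L^2(L_j)} .
$$

**Lemma 2.** *Let $f,g\in H^1$ and $t\ge0$.*

*(a) On a fixed compact annulus of periodic orbits with $\omega'\ne0$,*
$$
|C_I(f,g)|\lesssim(1+t)^{-1}\|f\|_{H^1}\|g\|_{H^1}.
$$

*(b) Near any end, for every interval $I\subset[s_j/2,s_j]$,*
$$
|C_I(f,g)|\lesssim\frac{N_j(f)N_j(g)}{1+tw_j}.
$$

*Proof.* By density we may take $f,g\in C^1$. Consider (b), and drop the index $j$. By (2.2), (3.1) and Lemma 1, the functions $T$ and $\omega'$ vary by bounded factors on the layer, and
$$
|Q|\lesssim Ts/w,\qquad|Q'|\lesssim T/w .
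$$
Put $M(h)=\sup_u(|K|+s|\partial_hK|)$. By (3.2) and (2.2),
$$
M(h)\lesssim(\|\tilde f\|_h+r\|\nabla f\|_h)(\|\tilde g\|_h+r\|\nabla g\|_h).
$$
The fundamental theorem of calculus gives $\sup_{h,u}|K|\lesssim s^{-1}\int_{s/2}^sM\,dh$. Therefore (3.3) yields
$$
t|C_I|\lesssim w^{-1}\int_{s/2}^sTM\,dh\lesssim w^{-1}N(f)N(g).
$$
Also $|C_I|\le N(f)N(g)$ by Cauchy–Schwarz. This proves (b). The same argument with bounded coefficients proves (a). ∎

Part (a) already contains the upper bound of [HLZ, Theorem 1.2].

## 4. Upper bounds in Theorem A

Normalise $\|f\|_{H^1}=\|g\|_{H^1}=1$, with $g\in\mathcal G$. By Lemma 2(a), it suffices to prove, for each end and for large $t$, that
$$
\Big|\sum_{j\ge j_0}C_j(f,g)\Big|\lesssim\rho_e(t).\tag{4.1}
$$

**Periodic orbits.** If $n=1$, use Lemma 2(a). For any $n$, the trace inequality gives $N_j(f),N_j(g)\lesssim s_j^{1/2}$. If the end is pinned, Poincaré's inequality in $h$ improves the second bound to $N_j(g)\lesssim s_j$. For $n\ge2$ we conclude from
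$$
\sum_j\frac{s_j}{1+ts_j^n}\lesssim t^{-1/n},\qquad\sum_j\frac{s_j^{3/2}}{1+ts_j^n}\lesssim t^{-3/(2n)} .
$$

**Centres.** The layer $L_j$ lies in an annulus $\{cr_j<|y|<Cr_j\}$. Let $\varepsilon_j(f)$ be the $L^2$ norm of $\nabla f$ on this annulus. The annuli have bounded overlap, so $\sum_j\varepsilon_j(f)^2\lesssim1$.

The map $f\mapsto\tilde f$ is an orthogonal projection on $L^2(L_j)$ that annihilates constants. Poincaré's inequality therefore gives $N_j(f)\lesssim r_j\varepsilon_j(f)$. By Cauchy–Schwarz, the sum in (4.1) is
$$
\lesssim\sup_j\frac{r_j^2}{1+tr_j^{2n}}\lesssim t^{-\min(1,1/n)} .
$$

**Polycycles with $m<3$.** We have $|L_j|\lesssim jr_j^2$. Since $H^1\subset L^p$ for all finite $p$, Hölder's inequality gives $N_j(f),N_j(g)\lesssim_\epsilon r_j^{1-\epsilon}$ for every $\epsilon>0$. Lemma 1 gives $w_j\gtrsim_\epsilon r_j^{m-1+\epsilon}$. Hence
$$
|C_j(f,g)|\lesssim t^{-1}r_j^{3-m-3\epsilon},
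$$
which is summable in $j$ for small $\epsilon$.

**Polycycles with $m\ge3$.** Here $|L_j|\asymp r_j^2$. Fix a small $\delta=r_{i_0}$, where $r_i=2^{-i/(m+1)}$ and $i_0\le j_0$.

If $\#S\ge2$, choose for each $p\in S$ a smooth function $0\le\chi_p\le1$, equal to 1 on $B(p,\delta)$ and supported in $B(p,2\delta)$. If $S=\{p\}$, take $\chi_p\equiv1$.

When $\Omega$ has a boundary, extend functions boundedly to $H^1(\mathbb R^2)$, using extension by zero on $H^1_0$. Let $A_p^j(f)$ be the mean of $f$ on $Z_j=\{r_{j+1}<|x-p|\le r_j\}$, and put $A^j(f)=\sum_{p\in S}|A^j_p(f)|$.

**Lemma 3.** *We have $A^j(f)\lesssim\sqrt j\,\|f\|_{H^1}$. There are numbers $\varepsilon_j(f)\ge0$ with $\sum_j\varepsilon_j(f)^2\lesssim\|f\|^2_{H^1}$ such that*
$$
N_j\Big(f-\sum_{p\in S}A_p^j(f)\chi_p\Big)\lesssim r_j\varepsilon_j(f),\qquad|A_p^{j+1}(f)-A_p^j(f)|\lesssim\varepsilon_j(f).
$$
*If $f\in H^1_0$ and $S\subset\partial\Omega$, then also $A^j(f)\lesssim\varepsilon_j(f)$.*

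*Proof.* Take $\|f\|_{H^1}=1$, fix $p\in S$, and put $e_i=\|\nabla f\|_{L^2(Z_i\cup Z_{i+1})}$. Then $\sum e_i^2\lesssim1$. The Poincaré–Sobolev inequality and scaling give
$$
|A_p^{i+1}-A_p^i|\lesssim e_i,\qquad\|f-A_p^i\|_{L^6(Z_i)}\lesssim r_i^{1/3}e_i .
$$
The first bound implies $|A_p^j|\lesssim\sqrt j$. If $f\in H^1_0$ and $p\in\partial\Omega$, then $f$ vanishes on a fixed fraction of $Z_j$, so $|A_p^j|\lesssim e_j$.

Let $f^j=f-\sum_pA_p^j\chi_p$. By (2.1), $L_j$ meets $Z_i$ only if $i\le j+C$. By (G1), $|L_j\cap Z_i|\lesssim r_j^{m+1}r_i^{1-m}$. Hölder's inequality gives, for $i\ge i_0$,
$$
\|f^j\|_{L^2(L_j\cap Z_i)}\lesssim r_j\Big(\frac{r_j}{r_i}\Big)^{(m-2)/3}\sum_{l=\min(i,j)}^{\max(i,j)}e_l .
$$
Summing over $i$, we get
$$
r_j^{-1}\|f^j\|_{L^2(L_j\cap B(p,\delta))}\lesssim\sum_{l\le j+C}(r_j/r_l)^{1/3}e_l .
$$
The right side is bounded in $\ell^2$ by Young's convolution inequality.

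By (2.3), the part of $L_j$ outside the discs $B(p,\delta)$, $p\in S$, has area $O(r_j^2s_j^\nu)$. By the Hölder and Sobolev inequalities, the $L^2$ norm of $f^j$ on that part is $O(r_js_j^{\nu/4}\sqrt j)$. Finally,
$$
\|\nabla f^j\|_{L^2(L_j)}\lesssim\|\nabla f\|_{L^2(L_j)}+r_j\sqrt j .
$$
Take $\varepsilon_j(f)$ to be the sum of the square-summable sequences obtained above. ∎

Put
$$
\alpha=\frac2{m-1},\qquad b_j=\frac{r_j^2}{1+tr_j^{m-1}} .
$$
Choose $J$ with $tr_J^{m-1}\asymp1$, so that $J\asymp\log t$. Then $b_j\lesssim t^{-\alpha}$. If $m>3$, we have the stronger bound $b_j\lesssim t^{-\alpha}2^{-c|j-J|}$ for some $c>0$.

Since $N_j(\chi_p)\lesssim r_j$, Lemmas 2 and 3 give $|C_j(\chi_p,\chi_{p'})|\lesssim b_j$ and
$$
\begin{aligned}
C_j(f,g)={}&\sum_{p,p'\in S}A_p^j(f)A_{p'}^j(g)\,C_j(\chi_p,\chi_{p'})\\
&+O\Big(b_j\big[\varepsilon_j(f)\varepsilon_j(g)+\varepsilon_j(f)A^j(g)+A^j(f)\varepsilon_j(g)\big]\Big).
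\end{aligned}\tag{4.2}
$$

For $K=K[\chi_p,\chi_{p'}]$ we apply (3.2) with $Y=E/h$. For this choice $\partial_\theta q=\tilde\kappa/h$. Also $|E\chi_p|\lesssim d^\sigma$, because $\chi_p$ is constant near each point of $S$. So (2.3) and (2.5) give
$$
\sup_u|\partial_hK[\chi_p,\chi_{p'}]|\lesssim h^{\nu/2-1}.\tag{4.3}
$$

*Case $\#S=1$.* Constants do not affect $N_j$, so $N_j(f)\lesssim r_j\varepsilon_j(f)$. The sum in (4.1) is then $\lesssim\sum_jb_j\varepsilon_j(f)\varepsilon_j(g)\lesssim t^{-\alpha}$.

*Case $m>3$, $\#S\ge2$.* By (4.2) the sum is $\lesssim\sum_jjb_j\lesssim t^{-\alpha}J$. If the end is pinned, then $A^j(g)\lesssim1$, and the sum is $\lesssim\sum_j\sqrt j\,b_j\lesssim t^{-\alpha}\sqrt J$.

*Case $m=3$, $\#S\ge2$.* The layers with $j>J$ contribute $\lesssim\sum_{j>J}jr_j^2\lesssim J/t$. For $j\le J$, the errors in (4.2) sum to $O(J/t)$ by Cauchy–Schwarz.

Here $\beta=1/2$, so (2.4) gives $Q=-T^3/T'=O(1)$ and $Q'=O(h^{\nu-1})$. By (3.3) and (4.3),
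$$
|C_I(\chi_p,\chi_{p'})|\lesssim1/t
$$
uniformly over all intervals $I\subset(0,s_{j_0}]$.

By Lemma 3, the sequence $A_p^j(f)A_{p'}^j(g)$, $j\le J$, has supremum and total variation $O(J)$. Summation by parts therefore bounds the sum of the main terms in (4.2) by $O(J/t)$.

This proves (4.1) in all cases. ∎

## 5. Lower bounds in Theorem A

First take $f=\eta(h)\cos2\pi\theta$, where $\eta\not\equiv0$ is smooth and compactly supported in a band, and take $g=U_tf$. The correlation is $\|f\|_2^2$ and $\|g\|_{H^1}\lesssim t$. Hence $\Gamma(t)\gtrsim1/t$ for $t\ge2$.

It remains to prove $\Gamma(t)\gtrsim\rho_e(t)$ for large $t$, where $e$ is an end with the slowest rate and that rate is slower than $1/t$. Fix a smooth function $\psi_0\ge0$, not identically zero, supported in $(1/2,1)$.

### 5.1. Periodic orbits of type $n\ge2$

Use coordinates on a neighbourhood of the orbit in $\overline\Omega$, allowing both signs of $h$ if the orbit is interior. Let $\eta$ be a cutoff equal to 1 near $h=0$, and put
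$$
f=\eta(h)e^{2\pi i\theta},\qquad g=\psi(h)T^{-1}e^{-2\pi i\theta}.
$$
Their correlation is $\int\eta\psi\,e^{-2\pi it\omega}dh$.

If the end is not pinned, take $\psi=\eta$ and substitute $h=t^{-1/n}u$. By (H2) and one integration by parts, the region $|u|>M$ contributes $O(M^{1-n}t^{-1/n})$. On $|u|\le M$, the phase $t(\omega-\omega(0))$ converges uniformly to $cu^n/n$. Thus $t^{1/n}$ times the modulus of the correlation tends to
$$
\Big|\int e^{-2\pi icu^n/n}\,du\Big|,
$$
where the integral is over $\mathbb R$ or over $(0,\infty)$. These generalised Fresnel integrals are nonzero for $n\ge2$.

If the end is pinned, take $\psi=\psi_0(h/s)$ with $s=\epsilon t^{-1/n}$ and $\epsilon$ small. The phase is almost constant on the support of $\psi$, so the correlation has modulus $\gtrsim s$. Since $\|g\|_{H^1}\lesssim s^{-1/2}$, we get $\Gamma(t)\gtrsim s^{3/2}$.

### 5.2. A gradient bound, and centres

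Consider a centre or a polycycle with $m>1$. For $\varphi\in C^1(L_j)$,
$$
XU_t\varphi=U_tX\varphi+(q-U_tq-t\omega')\,U_t\partial_\theta\varphi,\qquad V\cdot\nabla U_t\varphi=T^{-1}U_t\partial_\theta\varphi .
$$
Any $C^1$ function $\psi$ satisfies $|\nabla\psi|\le|V||X\psi|+|V\cdot\nabla\psi|/|V|$. On $L_j$ we have $|q|\lesssim1/s_j$ and $T\asymp r_j^2/s_j$. At points of $L_j$ at distance $\asymp r_j$ from $S$, we have $|V|\asymp s_j/r_j$.

Consequently, if $|X\varphi|\lesssim1/s_j$ and $|\partial_\theta\varphi|\lesssim1$ on $L_j$, then
$$
|\nabla U_t\varphi|\lesssim\frac{1+tw_j}{r_j}\qquad\text{on }L_j\cap\{d\asymp r_j\}.\tag{5.1}
$$

At a centre, choose $j$ with $tw_j\asymp1$. Take $f=\psi_0(h/s_j)\cos2\pi\theta$ and $g=U_tf$. By (5.1), both have $H^1$ norm $O(1)$. Their correlation is $\|f\|_2^2\asymp r_j^2\asymp t^{-1/n}$, as required.

### 5.3. Polycycles with $m\ge3$

Fix $p\in S$. By (G2), there is $z_j\in\gamma_{3s_j/4}$ with $|z_j-p|\asymp r_j$. Let $0\le\varphi_j\le1$ be a fixed smooth radial bump, rescaled to the disc $B(z_j,cr_j)$. Choose $c$ so small that this disc lies in $L_j$ and $|V-V(z_j)|\le|V(z_j)|/10$ on it.

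**The bound $t^{-\alpha}$.** The function $f=r_j^{1-m}V\cdot\nabla\varphi_j$ has zero orbit average and satisfies
$$
\|f\|_2\asymp r_j,\qquad\|f\|_{H^1}\lesssim1,\qquad\|U_tf-f\|_2\le t\|V\cdot\nabla f\|_2\lesssim tr_j^m .
$$
Take $j=J+J_0$, with $J_0$ a large constant. Then $\int (U_tf)f\gtrsim r_j^2\asymp t^{-\alpha}$. This settles the case $\#S=1$.

**Logarithmic data.** From now on let $\#S\ge2$. Let $f$ equal 1 on $B(p,r_J^{1/3})$, vanish outside $B(p,\delta)$, and be affine in $\log|x-p|$ in between. Then
$$
0\le f\le1,\qquad\|f\|_{H^1}\lesssim J^{-1/2}.\tag{5.2}
$$
Each $\gamma_h$ spends a fixed fraction of its period near another point of $S$. Hence $\bar f\le1-c_0$ near the end, for some $c_0>0$.

For $J/2\le j\le J-J_0$, put
$$
\lambda_j=tr_j^{m-1},\qquad g_j=\varphi_j\,U_t\varphi_j\in H^1_0 .
$$
By (5.1), $\|g_j\|_{H^1}\lesssim\lambda_j$. By Cauchy–Schwarz and Lemma 2(b),
$$
\int g_j=\|\bar\varphi_j\|_2^2+C_j(\varphi_j,\varphi_j)\ge\frac{(\int\varphi_j)^2}{|L_j|}-\frac{Cr_j^2}{\lambda_j}\gtrsim r_j^2,
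$$
provided $J_0$ is large. For large $t$ we have $f=1$ on $\operatorname{supp}\varphi_j$. Therefore $U_t\tilde f\ge c_0$ on $\operatorname{supp}g_j$. Since $g_j\ge0$,
$$
\int (U_t\tilde f)\,g_j\gtrsim r_j^2.\tag{5.3}
$$

If $m>3$, take $j=J-J_0$. Then (5.2) and (5.3) give $\Gamma(t)\gtrsim t^{-\alpha}\sqrt J$. This settles the pinned case.

If $m=3$, take $g=\sum_{J/2\le j\le J-J_0}g_j/\lambda_j$. The supports of the terms are disjoint, so $\|g\|_{H^1}\lesssim\sqrt J$. Since $r_j^2/\lambda_j=1/t$, the correlation is $\gtrsim J/t$. Together with (5.2), this gives $\Gamma(t)\gtrsim J/t$.

### 5.4. Unpinned polycycles with $m>3$ and $\#S\ge2$

Here $0<\alpha<1$. Several bands may adjoin the same saddle, so we must rule out cancellation between them. The next lemma shows that their contributions all have the same sign.

**Lemma 4.** *At a polycycle end with $m>3$ and $\#S\ge2$, for each $p\in S$, the quantity $t^\alpha\sum_{j\ge j_0}C_j(\chi_p,\chi_p)$ tends to a positive limit as $t\to\infty$.*

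*Proof.* Let $\hat\chi_k(h)$ be the Fourier coefficients of $\chi_p$ on $\gamma_h$. Then
$$
K(h,u)=\sum_{k\ge1}|\hat\chi_k(h)|^2\,\frac{\sin2\pi ku}{\pi k},\qquad|K(h,u)|\le\min(1,|u|).
$$
By (4.3), $K(h,\cdot)$ converges uniformly as $h\to0$. Call the limit $K_0$, and let $a_k=\lim_{h\to0}|\hat\chi_k(h)|^2\ge0$.

The curves $\gamma_h$ have bounded length by (G1). So $\chi_p$ has uniformly bounded variation along them, and $|\hat\chi_k|\lesssim1/k$. Also $\chi_p$ takes each of the values 0 and 1 during a fixed fraction of the period. Dominated convergence gives
$$
\sum_{k\ge1}a_k=\tfrac12\lim_{h\to0}\|\tilde\chi_p\|_h^2>0 .
$$

By (2.4), $\omega\asymp h^\beta$ and $Q\asymp h^{1-2\beta}\asymp\omega^{\alpha-1}$. Moreover, for some $c_1>0$,
$$
-\frac{dQ}{d\omega}=c_1\omega^{\alpha-2}\big(1+O(h^\nu)\big).
$$

Fix $\epsilon>0$, and define $h_\epsilon$ by $t\omega(h_\epsilon)=\epsilon$. The region $h<h_\epsilon$ has area $O(\epsilon^\alpha t^{-\alpha})$, and this bounds its contribution to the correlation. On $I=[h_\epsilon,s_{j_0}]$, the terms on the right of (3.3) behave as follows as $t\to\infty$.

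* The boundary terms are $O(1)+O(\epsilon^\alpha t^{1-\alpha})$.
* By (4.3), $\int_IQ\,|\partial_hK|\,dh=o(h_\epsilon^{1-2\beta})=o(t^{1-\alpha})$.
* Substituting $u=t\omega$ and using dominated convergence,
$$
-t^{\alpha-1}\int_IQ'\,K(h,t\omega)\,dh\longrightarrow c_1\int_\epsilon^\infty u^{\alpha-2}K_0(u)\,du .
$$

Letting $\epsilon\to0$, we find that the limit in the lemma exists and equals
$$
c_1\sum_{k\ge1}\frac{a_k(2\pi k)^{1-\alpha}}{\pi k}\int_0^\infty u^{\alpha-2}\sin u\,du .
$$
The sum and the integral converge absolutely. The integral is positive because $u^{\alpha-2}$ is decreasing. ∎

Now suppose the slowest end is of the kind in the heading of this subsection. Choose $p\in S$, with $p\in\Omega$ if $\mathcal G=H^1_0$. Let $f$ be the function in (5.2). It lies in $\mathcal G$, so we may take $g=f$.

Call an end *leading* if it is an unpinned polycycle of the same order $m$ with at least two saddles of order $m$. Every other end has rate $O(t^{-\alpha}\sqrt J)$. By (4.1), Lemma 2(a) and (5.2), those ends and the compact parts of the bands together contribute $O(t^{-\alpha}J^{-1/2})$ to $\int (U_t\tilde f)f$.

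At a leading end we apply (4.2), extending $f$ by its defining formula. We have $\varepsilon_j(f)\lesssim J^{-1/2}$, and $A^j_{p'}(f)=0$ for $p'\ne p$. So a leading end that does not contain $p$ contributes $o(t^{-\alpha})$.

For a leading end that contains $p$, we have $0\le A_p^j(f)\le1$, and $A_p^j(f)=1$ for $j\ge J/2$. Since $\sum_{j<J/2}b_j=o(t^{-\alpha})$, this end contributes
$$
\sum_jC_j(\chi_p,\chi_p)+o(t^{-\alpha}).
$$
There is at least one such end. Lemma 4 gives $\int (U_t\tilde f)f\gtrsim t^{-\alpha}$, and (5.2) then gives $\Gamma(t)\gtrsim t^{-\alpha}J$. Theorem A is proved. ∎

## 6. Proof of Theorem B

**Removing the ends.** For $i\ge j_0$, choose a cutoff $0\le\eta_i\le1$ that is a smooth function of $H$ on each band. At each end, let it vanish on the layers $L_j$ with $j>i$ and be monotone on $L_i$. Elsewhere, let it equal 1.

Near an end, $1-\eta_i$ is an average of indicator functions of sets $\{h<s\}$ with $s\le s_i$. Lemma 2(b) therefore gives
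$$
\sup_{t>0}\,t\,\|(1-\eta_i)U_t\tilde f\|_{H^{-1}}\lesssim\sup_{\|g\|_{H^1_0}=1}\sum_e\sum_{j\ge i}\frac{N_j(f)N_j(g)}{w_j}.\tag{6.1}
$$
Normalise $\|f\|_{H^1}=1$. By hypothesis only the following ends occur, and Section 4 bounds the summand at each.

* At a boundary orbit of type 1, it is $O(s_j^{1/2})$.
* At a polycycle with $m<3$, it is $O(r_j^{3-m-3\epsilon})$.
* At a centre with $n\le1$, or a polycycle with $m=3$ and $\#S=1$, it is $O(\varepsilon_j(f)\varepsilon_j(g))$.

So for fixed $f$, the right side of (6.1) tends to 0 as $i\to\infty$.

**The compact part.** Fix $i$, and put $f_1=\eta_i\tilde f$ and $F_1=\eta_iF$. Let $G$ solve $\partial_\theta G=F_1$ with $\bar G=0$. These three functions lie in $H^1$ and have compact support in the union of the bands, where $\omega'\ne0$.

Since $XU_tF_1=U_t\partial_hF_1+(q-t\omega')U_tf_1$, we have
$$
t\,U_tf_1=-\operatorname{div}W_t+R_t,
$$
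where
$$
W_t=\frac{\nabla\omega}{|\nabla\omega|^2}\,U_tF_1,\qquad R_t=\operatorname{div}\Big(\frac X{\omega'}\Big)U_tF_1+\frac{U_t\partial_hF_1+q\,U_tf_1}{\omega'} .
$$

By Lemma 2(a) and density, $U_t\varphi\rightharpoonup\bar\varphi$ in $L^2$ for every $\varphi\in L^2$ with compact support in the bands. The functions $F_1$, $\partial_hF_1$ and $f_1$ have zero orbit average. Hence $R_t\rightharpoonup0$ in $L^2$, and so $R_t\to0$ in $H^{-1}$ by compactness of the embedding.

Next put $v_t=-t^{-1}|\nabla\omega|^{-2}U_tG\in H^1_0$. Differentiating in the coordinates $(h,\theta)$ shows that
$$
\|v_t\|_2+\|\nabla v_t-W_t\|_2=O(1/t).
$$
We always have $\|\operatorname{div}W_t\|_{H^{-1}}\le\|W_t\|_2$. Testing against $v_t$ gives the reverse inequality up to $o(1)$. Therefore
$$
t^2\|U_tf_1\|_{H^{-1}}^2=\int\frac{U_t(F_1^2)}{|\nabla\omega|^2}\,dx+o(1)\longrightarrow\int\frac{\eta_i^2\,\overline{F^2}}{|\nabla\omega|^2}\,dx,
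$$
where the last step uses weak convergence for $F_1^2\in L^2$.

These limits are bounded uniformly in $i$, by Theorem A and (6.1). Let $i\to\infty$, and use (6.1) and monotone convergence. This proves the formula and the finiteness of the integral. The integral vanishes only if $F=0$, that is, only if $\tilde f=0$. ∎

## 7. Proof of Corollary C

The four cells of the torus are congruent up to the sign of $H$, so it suffices to examine $[0,\pi]^2$. Its critical points are a nondegenerate centre, near which $H$ is analytic, and the four corners. At each corner (H1) holds with leading term $\pm|y|^{m-1}y_1y_2$. It remains to show that $T'\ne0$ throughout the cell, including at the centre.

On $(0,\pi/2)^2$, write $\sin x_1=e^{-a\xi}$ and $\sin x_2=e^{-(1-a)\xi}$, with $\xi>0$ and $0<a<1$. Then $H=2^{(m-1)/2}e^{-\ell}$, where
$$
\ell=\frac{m+1}2\,\xi-\frac{m-1}2\log\cosh\big((2a-1)\xi\big).
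$$
Put
$$
z(s)=\Big(\frac s{1-e^{-2s}}\Big)^{1/2}=\Big(\int_0^2e^{-sv}\,dv\Big)^{-1/2},
$$
so that $z'>0$ on $[0,\infty)$. The area element is
$$
dx=\frac{e^{-\xi}\,z(a\xi)\,z((1-a)\xi)}{\sqrt{a(1-a)}}\,d\xi\,da .
$$
The period is the density of area with respect to $H$. Hence, for a constant $c_m>0$,
$$
T=c_m\int_0^1\frac{e^{\ell-\xi}\,z(a\xi)\,z((1-a)\xi)}{\partial_\xi\ell}\,\frac{da}{\sqrt{a(1-a)}},\qquad\xi=\xi(\ell,a).
$$
The function $\partial_\xi\ell$ is at least 1 and is nonincreasing in $\xi$. So $e^{\ell-\xi}/\partial_\xi\ell$ is nondecreasing in $\xi$, while the two factors $z$ have positive derivatives. It follows that $dT/d\ell>0$ for all $\ell\ge0$.

Thus (H2) holds, and each cell contains a single band. One end is a centre of type 1. The other is a polycycle with four distinct saddles of order $m$, which is pinned exactly when $\Omega=(0,\pi)^2$. Theorem A gives the stated rates. ∎
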